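# Inertia and Buoyancy of a Vortex in a Superfluid Film

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low frequency linear response of a vortex in the two-dimensional nonlinear Schrödinger equation is derived with the core and the circulating flow treated exactly. The equation of motion contains two complex masses. The inertial mass $M(\omega)$ of Arovas and Freire equals the static mass cut off at a definite complex radius, plus a chiral correction which we compute. The second is a buoyant mass $M_{\rm b}(\omega)$, fixed by the amount of fluid missing from the vortex. It alone governs a free vortex, and it reverses the transverse motion implied by the linearized electrodynamic action. For a bare vortex, $M_{\rm b}=\pi\bar\rho\xi^2[\ln(6.32\,c/|\omega|\xi)+\frac{i\pi}{2}\,{\rm sgn}\,\omega]$. We prove that the logarithms exponentiate to all orders in frequency, and obtain the dipole phonon phase shifts through third order in closed form.

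## I. Introduction

We study how a single vortex in a superfluid film at zero temperature responds to a weak periodic force or a sound wave. If the film is incompressible and the core is ignored, a vortex of velocity $\vec V$ in a flow $\vec v_{\rm s}$ feels only the Magnus force. Compressibility adds inertia [1]. Arovas and Freire (AF) [2] integrated out the phonons in the linearized dual electrodynamics. For counterclockwise circulation $\kappa$, their action gives the force of the fluid on the vortex as

$$\vec F=\kappa\bar\rho\,\hat z\times(\vec V-\vec v_{\rm s})-M\dot{\vec V},\qquad M(\omega)\approx\mu\Big[\ln\frac{2c}{|\omega|\xi}+\frac{i\pi}{2}\,{\rm sgn}\,\omega\Big].\tag{1}$$

Here $\bar\rho$ is the density, $c$ the sound speed, $\xi$ the coherence length, and $\mu=\pi\bar\rho\xi^2$. We set $\bar\rho=c=\xi=1$, so that $\kappa=2\pi$ and $\mu=\pi$.

The linearized theory omits the core. It also omits the coupling of phonons to the vortex's own flow, which decays only as $1/r$. Demircan, Ao, and Niu [3] kept that coupling but matched to the core only approximately, and the response has also been studied numerically [4]. Thouless and Anglin [5] dragged the vortex with a pinning potential. At zero frequency they recovered the static mass of Baym and Chandler [6], found that it depends on the pin, and suggested that no unambiguous vortex mass exists. A point pin is treated in Ref. [7]. The effective string theory of Ref. [8] couples the vortex to the local pressure and flow through logarithmically running coefficients, whose finite parts are free parameters.

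Here we solve the low frequency problem for the nonlinear Schrödinger equation (NLSE), with controlled errors. With $\gamma$ denoting Euler's constant, define

$$\Lambda=\ln R_\omega=\ln\frac{2}{|\omega|}-\gamma+\frac{i\pi}{2}\,{\rm sgn}\,\omega .\tag{2}$$

If a static quantity in a disc of radius $R$ approaches a polynomial in $\ln R$, its value "at $R_\omega$" means that polynomial evaluated at $\Lambda$. We show that Eq. (1) must be replaced by

$$\vec F=2\pi\,\hat z\times(\vec V-\vec v_{\rm s})-M\dot{\vec V}+(M+M_{\rm b})\,\dot{\vec v}_{\rm s}+O(\omega^2\Lambda^2v_{\rm s}),\tag{3}$$

$$M_{\rm b}(\omega)=N(R_\omega)+\frac\pi2,\tag{4}$$

$$M(\omega)=M_{\rm st}(R_\omega)+\omega J(R_\omega)+O(\omega^2\Lambda^3).\tag{5}$$

In these formulae $N(R)$ is the mass of fluid missing from the disc, $M_{\rm st}(R)$ is the static mass, and $J(R)\approx-\pi\ln^2R$ is a second static integral. Equation (5) refers to circular motion, with $\omega>0$ in the sense of the circulation. The terms $\omega^j\Lambda^{j+1}$ in $M$ are independent of the pin for every $j$, and their sum is

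$$M_{\rm LL}(\omega)=\frac{\sqrt2\,\pi}{\omega\,[\sqrt2+\coth(\omega\Lambda/\sqrt2)]}.\tag{6}$$

The buoyant mass also fixes the dipole phase shifts of a free vortex:

$$\delta_{\pm1}=-\frac{\pi\omega}{4}\Big[1+\omega(m-1)-\omega^2\Big(m^2-\frac{\pi^2}{48}\Big)\Big]+O(\omega^4\Lambda^3),\tag{7}$$

where $\omega=\pm|\omega|$ and $m={\rm Re}\,M_{\rm b}/2\pi$. The first term is the Born result [9]. Scattering by a classical vortex has been carried to the next order by matched asymptotics [10], but to our knowledge the higher terms for a quantized vortex are new.

Section II sets up the linear problem, and section III reduces it to a scalar equation outside the core. In section IV we match the near and far zones to all orders. The buoyant mass is derived in section V and the inertial mass in section VI. Two appendices contain the algebra.

## II. Linear Response of a Vortex

We consider

$$i\dot\psi=-\tfrac12\nabla^2\psi+\big[\,|\psi|^2-1+U(|\vec x-\vec X(t)|)\,\big]\psi .\tag{8}$$

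The pin $U$ is smooth, radial, nonincreasing, and zero for $r\ge R_0$. It is held fixed as $\omega\to0$. The case $U=0$ is the bare vortex.

### Static Vortex

With $\Delta=\partial_r^2+r^{-1}\partial_r$, the static solution $f(r)e^{i\varphi}$ obeys

$$\Delta f-f/r^2=2(U+f^2-1)f.\tag{9}$$

For $U=0$ there is a solution $f_0$ increasing from $0$ to $1$ [11]. It has $f_0'<f_0/r$, since $(r^3(f_0/r)')'<0$. For general $U$, $f_0$ is a supersolution, and $f_0(r-R_0)$, continued by zero, is a subsolution. A positive solution $f$, with $f'(0)>0$, lies between them.

At large distances

$$f\sim1-\frac1{4r^2}-\frac9{32r^4}-\cdots.\tag{10}$$

Indeed, the difference $d$ between $f$ and a truncation of the formal series satisfies $-\Delta d+(4+o(1))d=O(r^{-n})$. The maximum principle gives $d=O(r^{-n})$, and the equation then bounds its derivatives.

### Dipole Sector

Only the dipole harmonics move the vortex or exert a force. We write

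$$\psi=e^{i\varphi}\big\{f+{\rm Re}\,[a(r)e^{i(\varphi-\omega t)}]+i\,{\rm Im}\,[b(r)e^{i(\varphi-\omega t)}]\big\}.$$

The vectors $\vec X,\vec F,\vec V,\vec v_{\rm s}$ are the real parts of $(\hat x+i\hat y)e^{-i\omega t}$ times $X,\,F,\,-iV,\,-iv_{\rm s}$, respectively. Thus $V=\omega X$, and the two signs of $\omega$ cover both polarizations.

For $w=(a,b)$, linearizing Eq. (8) gives

$$H_\omega w\equiv(H-\omega\sigma)w=XS,\qquad H=\begin{pmatrix}L+2f^2&r^{-2}\\ r^{-2}&L\end{pmatrix},\qquad\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\tag{11}$$

where

$$L=-\tfrac12\Delta+\frac1{2r^2}+\frac{\Delta f}{2f},\qquad S=(U'f,\,0).$$

Regularity at the origin means that $a-b$ is bounded and $a+b=O(r^2)$. This leaves two free constants, and the regular solutions are entire in $\omega$.

Let $\langle p,w\rangle_r=\int_0^r p\cdot w\;r'dr'$. The force on the pin is $\int|\psi|^2\,\nabla U\,d^2x$, or

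$$F=2\pi\langle S,\,w-XZ\rangle_\infty,\qquad Z=(-f',\,f/r).\tag{12}$$

For a bare vortex $F=0$, and we take $\vec X$ to be the zero of $\psi$, so that $X=b(0)/f'(0)$.

For regular $p$ and $w$, Green's identity reads

$$\tfrac12{\cal W}[p,w]=\langle H_\omega p,w\rangle_r-\langle p,H_\omega w\rangle_r,\qquad{\cal W}[p,w]=r\,(p\cdot w'-p'\cdot w).\tag{13}$$

### Translation and Boost

The vector $Z$ is a translation. The Galilean boost, also used in Ref. [5], is $Y=(0,\,rf)$. Equation (9) gives

$$HZ=S,\qquad HY=\sigma Z.\tag{14}$$

The first relation implies $f'>0$. To see this, put $g=f'/f$, which is positive near $0$ and $\infty$. Then

$$-\frac{(rf^2g')'}{2rf}+\Big(\frac1{2r^2}+2f^2\Big)fg=\frac f{r^3}-U'f>0,$$

which excludes a nonpositive minimum of $g$.

The missing mass is $N(r)=2\pi\int_0^r(1-f^2)\,r'dr'=\pi\ln r+{\rm const}+o(1)$. An integration by parts gives

$$\langle\sigma Y,Z\rangle_r=-\int_0^r ff'\,r'^2dr'=\frac14-\frac{N(r)}{2\pi}+o(1),\qquad\langle\sigma Y,Y\rangle_r=0.\tag{15}$$

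## III. Reduction to a Scalar Wave Equation

### Elimination of the Density

Take $r\ge R_1$ large and $\omega$ in a small complex disc, and put $\Omega=\omega-r^{-2}$. For ${\bf a}=(a,a')$ and ${\bf b}=(b,b')$, Eq. (11) has the form

$${\bf a}'={\sf A}{\bf a}+{\sf B}{\bf b},\qquad{\bf b}'={\sf C}{\bf a}+{\sf D}{\bf b}.$$

Here ${\sf B},{\sf C}=O(\Omega)$, the limit ${\sf A}_\infty$ has eigenvalues $\pm2$, and ${\sf D}_\infty$ is nilpotent. The relation ${\bf a}=T{\bf b}$ is preserved if

$$T'={\sf A}T-T{\sf D}+{\sf B}-T{\sf C}T.\tag{16}$$

The map $T\mapsto{\sf A}_\infty T-T{\sf D}_\infty$ has eigenvalues $\pm2$. Integrating its growing part inward from infinity and its decaying part outward from $R_1$ turns Eq. (16) into a contraction. There is therefore a small bounded solution $T$, analytic in $\omega$.

Equation (16) also has a unique small formal solution in powers of $1/r$. Applying the same contraction to the remainder, with weight $(r+n)^{-n}$, shows that this series is asymptotic to $T$, uniformly in $\omega$. In particular $a=T_1b+T_2b'$, where by parity the series $T_1$ is even and $T_2$ is odd.

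For a general solution, ${\bf a}-T{\bf b}$ obeys a closed equation with matrix ${\sf A}-T{\sf C}$. Exponential dichotomies persist under small bounded perturbations [12], so this equation has one growing and one decaying solution, analytic in $\omega$, with rates close to $2$. Let $\Gamma(w)$ be the coefficient of the growing one. We call $w$ *admissible* if it is regular and $\Gamma(w)=0$. By variation of constants, an admissible solution differs by $O(e^{-r})$ from one with ${\bf a}=T{\bf b}$, and the latter depends analytically on $\omega$ if $w$ does.

We now insert $a=T_1b+T_2b'$ in $Lb=\Omega a$ and set $\hat b=e^\chi b$, with $\chi'=\Omega T_2$ and $\chi(\infty)=0$. This gives

$$\big[(r\partial_r)^2-1+k^2r^2\big]\hat b=q\,\hat b,\qquad q\sim\eta-\beta r^{-2}-\tilde\beta r^{-4}-\cdots.\tag{17}$$

The coefficients are analytic in $\omega$, real for real $\omega$, and independent of the pin. We give $k$ the sign of $\omega$. Appendix A shows that

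$$k^2=\omega^2-\tfrac14\omega^4+\cdots,\qquad\eta=2\omega-\tfrac12\omega^2-\omega^3+\cdots,\qquad\beta=2-\omega+\cdots,\tag{18}$$

and that $\chi=-[\omega+O(\omega^2)]/4r^2+O(r^{-4})$. The leading term of $\eta$ appears in Ref. [3].

### Free and Pinned Solutions

At $\omega=0$ an admissible solution has $b/r\to A$ for some constant $A$. Equation (13), with $p=Z$, gives $F=2\pi A$.

Suppose that $X=F=0$. Then $A=0$, so $b=O(r^{-1})$ and $a=O(r^{-3})$. Write $w=(-f'g_1,\,fg_2/r)$. The factorization familiar from vortex stability theory [13] has no boundary terms, and yields

$$0=\langle w,Hw\rangle_\infty=\int_0^\infty\!\Big[\frac{f'^2g_1'^2}2+\frac{f^2g_2'^2}{2r^2}+\frac{ff'}{r^3}(g_1-g_2)^2-U'ff'g_1^2\Big]r\,dr.$$

Every term is nonnegative, so $w$ is a multiple of $Z$. The multiple vanishes by the last term if $U\ne0$, and by $X=0$ if $U=0$.

For $U\neq0$, the map from $X$ and the two regular constants to $(\Gamma,X,F)$ is thus invertible at $\omega=0$, and hence for small $\omega$. For $U=0$ the same holds for the map from the two constants to $(\Gamma,X)$. Every admissible solution is therefore

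$$w=Xw_{\rm f}+\frac F{2\pi}\,w_{\rm p}.$$

The free solution $w_{\rm f}$ has $X=1$ and $F=0$. The pinned solution $w_{\rm p}$, absent when $U=0$, has $X=0$ and $F=2\pi$. Both are analytic in $\omega$ and real for real $\omega$. By Eq. (14) and uniqueness,

$$w_{\rm f}=Z+\omega Y+O(\omega^2).\tag{19}$$

### The Incident Flow

We define $v_{\rm s}$ as the velocity which the same incoming cylindrical wave would produce at the origin of a vortex-free film. In that film $b=2v_{\rm s}J_1(kr)/k$.

For real $\omega\neq0$, let $h$ be the outgoing solution of Eq. (17), normalized by $h\sim-ikK_1(-ikr)$ at infinity. A Wronskian with $h$ detects only the incoming wave, so $v_{\rm s}=\frac12{\cal W}[h,\hat b]$. Denote its values for $w_{\rm f}$ and $w_{\rm p}$ by $\omega D_{\rm f}$ and $D_{\rm p}$. We then have the exact linear equation of motion

$$v_{\rm s}=D_{\rm f}(\omega)\,V+D_{\rm p}(\omega)\,\frac F{2\pi}.\tag{20}$$

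## IV. Matching to All Orders

We evaluate the Wronskian at $r_*=|\omega|^{-1/2}$, where both $\hat b$ and $h$ have expansions of the following kind.

### Formal Solutions

Let $\ell=\ln r$, and consider series $\sum_{n\ {\rm odd}}b_n(\ell)\,r^n$. Each $b_n$ is a power series in $\omega$ with coefficients polynomial in $\ell$, and $b_n=O(\omega^{n-1})$ for $n>1$. Assign to $\omega^jr^n$ the order $j-n/2$, which measures its size at $r_*$. Each order contains finitely many terms. With $\partial=\partial/\partial\ell$, Eq. (17) becomes

$$[(\partial+n)^2-1]\,b_n=\eta b_n-k^2b_{n-2}-\beta b_{n+2}-\tilde\beta b_{n+4}-\cdots.\tag{21}$$

The right side raises the order. The operator on the left maps polynomials onto polynomials, and has a kernel, the constants, only for $n=\pm1$. A formal solution is therefore uniquely specified by the values at $\ell=0$ of $A\equiv b_1$ and $B\equiv b_{-1}$, and these values are arbitrary.

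Equation (21) is invariant under shifts of $\ell$. Hence $(A,B)$ obeys a linear equation with a constant matrix $G(\omega)$, as in the renormalization group treatment of secular terms [14].

The Wronskian of two formal solutions is constant, bilinear, and antisymmetric, so

$$\tfrac12{\cal W}[1,2]=C(\omega)\,(B_1A_2-A_1B_2).\tag{22}$$

It is unchanged by a shift of $\ell$. The right side may therefore be evaluated at any $\ell$, and $G$ is traceless:

$$\partial\begin{pmatrix}A\\B\end{pmatrix}=\begin{pmatrix}g_{11}&g_{12}\\g_{21}&-g_{11}\end{pmatrix}\begin{pmatrix}A\\B\end{pmatrix},\qquad G^2=\epsilon^2\equiv g_{11}^2+g_{12}g_{21}.\tag{23}$$

Appendix A gives

$$\begin{aligned}g_{11}&=\omega-\tfrac38\omega^2-\tfrac38\omega^3+\cdots,&\qquad g_{12}&=-\tfrac12\omega^2+\tfrac{11}{64}\omega^4+\cdots,\\ g_{21}&=1-\tfrac12\omega+\cdots,&\epsilon^2&=\tfrac12\omega^2-\tfrac12\omega^3+\cdots.\end{aligned}\tag{24}$$

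Wronskians are computed from the rule

$${\cal W}[ur^n,vr^{n'}]=r^{n+n'}\big[(n'-n)uv+u\,\partial v-v\,\partial u\big].\tag{25}$$

The terms $r^{\pm1}$ contribute $1+g_{11}$ to $C$, and all others contribute $O(\omega^2)$. Thus $C=1+\omega+O(\omega^2)$.

### Near Zone

Let $\hat b$ belong to $w_{\rm f}$ or $w_{\rm p}$. For complex $\omega$ and $R_1\le r\le1/|\omega|$, the integral $\int|q-k^2r^2|\,d\ell$ is bounded. Gronwall's inequality gives $|\hat b|+|r\hat b'|=O(r)$. By Cauchy's estimate, the Taylor remainder after $\omega^j$ is $O(r\,|\omega r|^{j+1})$ for $|\omega r|\le\frac12$.

Each Taylor coefficient solves the $\omega=0$ equation with a source made of earlier coefficients. By variation of constants and induction, the $j$th has a large $r$ expansion in odd powers $r^n$, $n\le j+1$, times polynomials in $\ell$. At $r_*$, therefore, $\hat b$ and $r\hat b'$ are represented to any power of $\omega$ by a formal solution with real coefficients.

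### Far Zone

Put $\zeta=-ikr$ and $h=-ikg$. Then

$$g(r)=K_1(\zeta)+\int_r^\infty\big[K_1(\zeta)I_1(\zeta')-I_1(\zeta)K_1(\zeta')\big]\,q(r')\,g(r')\,\frac{dr'}{r'}.\tag{26}$$

For $r'\ge r$, the bracket multiplied by $K_1(\zeta')/K_1(\zeta)$ is $O((1+|\zeta'|)^{-1})$. Also $q=O(|\omega|+r^{-2})$. Each iteration on $r\ge r_*$ therefore gains a factor $O(\omega\Lambda)$. The same estimate controls $rg'$ at $r_*$, and the error made in truncating the expansion of $q$.

Inserting that expansion, with $r^{-2}=-k^2/\zeta^2$, gives $g\sim\sum_j\omega^jg^{(j)}(\zeta)$. Each $g^{(j)}$ solves an inhomogeneous modified Bessel equation with real coefficients. Its defining integrals can be rotated to the positive $\zeta$ axis, where it is real. Its small $\zeta$ expansion consists of odd powers $\zeta^n$, $n\ge-1-j$, times real polynomials in $\ln\zeta$.

It follows that $h$ is also represented at $r_*$, to any power of $\omega$, by a formal solution. Its coefficients are real polynomials in the single variable

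$$y=-\ln(\zeta/2)-\gamma=\Lambda-\ell.$$

Here $k$ replaces $\omega$ in Eq. (2). This shifts $\Lambda$ by a real series of order $\omega^2$ and affects none of our statements.

Direct substitution shows that $g^{(1)}=K_0(\zeta)/\zeta$. Using $\zeta K_1=1-\frac12\zeta^2(y+\frac12)+\cdots$ and $K_0=y+\frac14\zeta^2(y+1)+\cdots$, we find

$$B_h=1+\omega y+O(\omega^2),\qquad\theta\equiv\frac{A_h}{B_h}=\frac{\omega^2}4\big[2y+1-\omega(2y^2+2y+1)\big]+O(\omega^4).\tag{27}$$

In formal series, $O(\omega^j)$ counts powers of $\omega$ only.

### Exponentiation

We evaluate Eq. (22) at $\ell=\Lambda$, that is, at $y=0$. There $B_h$ and $\theta$ are real power series free of logarithms, namely $B_{h0}=1+O(\omega^2)$ and $\theta_0=\frac14\omega^2(1-\omega)+O(\omega^4)$. To all orders,

$$v_{\rm s}\sim C\,B_{h0}\,\big[A(\Lambda)-\theta_0B(\Lambda)\big].\tag{28}$$

By Eq. (23), $\partial^2$ acts on the bracket as $\epsilon^2$. Both response functions thus take the form

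$$D(\omega)\sim{\cal N}(\omega)\Big[\cosh\epsilon\Lambda+\lambda_0(\omega)\,\frac{\sinh\epsilon\Lambda}{\epsilon}\Big],\tag{29}$$

with real power series ${\cal N}=1+O(\omega)$ and $\lambda_0$. The latter is the value at $\Lambda=0$ of

$$\lambda(\Lambda)=\frac{\partial\ln D}{\partial\Lambda}=\frac{\partial A-\theta_0\,\partial B}{A-\theta_0B}.\tag{30}$$

For $w_{\rm f}$ we have $A=\omega+O(\omega^2)$ and $B=1+O(\omega)$, so $\lambda_0=\frac12\omega+O(\omega^2)$. For $w_{\rm p}$ we have $A=1+O(\omega)$, so $\lambda_0=\omega+O(\omega^2)$.

The coefficient of $\omega^j$ in Eq. (29) therefore has degree at most $j$ in $\Lambda$. Since the expansion holds to all orders, truncating it after $\omega^j$ leaves an error $O(|\omega\Lambda|^{j+1})$. All error terms in Eqs. (3)–(7) follow from this. The exponent $1+\epsilon$ is analogous to the renormalized angular momentum of black hole perturbation theory [15].

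## V. The Buoyant Mass

Let $p=Z+\omega Y$. By Eq. (14), $H_\omega p=S-\omega^2\sigma Y$. Since $w_{\rm f}$ exerts no force, Eq. (13) gives, outside the pin,

$${\cal W}[p,w_{\rm f}]=-2\omega^2\langle\sigma Y,w_{\rm f}\rangle_r .$$

We compare the coefficients of $r^0$. Put $m(\ell)=N/2\pi+\frac14$, with $N$ replaced by its asymptotic form. By Eqs. (15) and (19), the right side gives $\omega^2(2m-1)+O(\omega^4)$.

On the left we may replace $w_{\rm f}$ by $w_{\rm f}-p=O(\omega^2)$. The second component of $p$, multiplied by $e^\chi$, is

$$\omega r+\frac{B_0}r-\frac{1+O(\omega)}{4r^3}+\cdots,\qquad B_0=1-\tfrac14\omega-\tfrac14\omega^2+O(\omega^3).$$

For $w_{\rm f}$, Eq. (21) gives $b_3=-\frac18\omega^3+O(\omega^4)$. The first components contribute only $O(\omega^4)$, because $f'=O(r^{-3})$ and the $r^3$ term of $a$ is $O(\omega^4)$. The factor $e^{-2\chi}$ also changes the result only by $O(\omega^4)$. Equation (25) now yields

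$$2(B_0A-\omega B)+B_0\,\partial A+\omega\,\partial B+\tfrac3{16}\omega^3=\omega^2(2m-1)+O(\omega^4).\tag{31}$$

Here $B=1-\frac14\omega+O(\omega^2)$ and $\partial A=\frac12\omega^2+O(\omega^3)$, so

$$x\equiv A/B=\omega+\omega^2(m-\tfrac12)+O(\omega^3).$$

Equation (28) gives $\omega D_{\rm f}\sim CB_{h0}B\,(x-\theta_0)$. Collecting the factors,

$$D_{\rm f}=(1+\omega)(1-\tfrac14\omega)\big[1+\omega(m-\tfrac34)\big]+\cdots=1+\frac{\omega M_{\rm b}}{2\pi}+O(\omega^2\Lambda^2),\tag{32}$$

where $M_{\rm b}=2\pi m(\Lambda)$. This is Eq. (4).

### The Bare Vortex

For $U=0$, $N$ is determined by the energy

$$E(R)=\tfrac12\int_{r<R}\big[|\nabla\psi|^2+(1-|\psi|^2)^2\big]d^2x.$$

Multiplying Eq. (9) by $f$ and by $r^2f'$ and integrating gives, respectively,

$$\tfrac12\int|\nabla\psi|^2=\int f^2(1-f^2)+o(1),\qquad\int(1-f^2)^2=\pi .$$

Hence $N=E+\frac\pi2+o(1)$. In our units the known vortex energy is $E=\pi\ln(1.464\sqrt2\,R)$ [16]. Restoring dimensions,

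$$M_{\rm b}(\omega)=\frac{E(R_\omega)}{c^2}+\mu=\mu\Big[\ln\frac{6.32\,c}{|\omega|\xi}+\frac{i\pi}2\,{\rm sgn}\,\omega\Big].\tag{33}$$

This is a counterpart of Popov's relation $M=E/c^2$ [1] in which neither a cutoff nor a pin has to be chosen.

### Phase Shifts

Define $\delta_{\pm1}$ by $b\propto J_1\cos\delta-Y_1\sin\delta$ at large $r$, for positive frequency and angular dependence $e^{\pm i\varphi}$. Since $w_{\rm f}$ is real, $\delta_{\pm1}=\mp\arg D_{\rm f}(\pm|\omega|)$. Shifting $\Lambda$ by its imaginary part in Eq. (29) gives, to all orders,

$$\tan\delta_{\pm1}\sim-\lambda({\rm Re}\,\Lambda)\,\frac{\tan(\pi\epsilon/2)}{\epsilon}.\tag{34}$$

Appendix B uses the $\omega^3$ terms of Eq. (31) to show that

$$\lambda=\tfrac12\omega\big[1+\omega(m-1)-\omega^2m^2\big]+O(\omega^4).\tag{35}$$

Equation (34) expands as $\delta=-\frac\pi2\lambda\,[1+\frac{\pi^2}{12}(\epsilon^2-\lambda^2)+\cdots]$, and $\epsilon^2-\lambda^2=\frac14\omega^2+\cdots$. This proves Eq. (7). In particular, $M_{\rm b}$ can be measured without defining the position of the vortex.

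## VI. The Inertial Mass

Now let $U\ne0$ and drag the pin with no incident sound. The inertial mass is defined by $F=-2\pi V+\omega MV$. Equation (20) gives the exact relation

$$1-\frac{\omega M(\omega)}{2\pi}=\frac{D_{\rm f}(\omega)}{D_{\rm p}(\omega)}.\tag{36}$$

With $u=\omega\Lambda/\sqrt2$, the leading logarithms in Eq. (29) sum to $\cosh u+2^{-1/2}\sinh u$ for $D_{\rm f}$, and to $\cosh u+2^{1/2}\sinh u$ for $D_{\rm p}$. Their ratio gives Eq. (6).

### Static Quantities

Let $\Phi$ be $w_{\rm p}$ at $\omega=0$, which describes a pinned vortex in a steady unit flow. It has $A=1$ and $\partial B=1$, so

$$b_\Phi=f\Big[r+\frac Pr+\cdots\Big],\qquad a_\Phi=-\frac1{2r}+\cdots,\qquad P=\ln r+P_0.$$

This logarithmic dipole moment is known [5,7]. The constant $P_0$ depends on the pin.

The distortion of a slowly dragged vortex is $\Xi=Y-\Phi$. It obeys $H\Xi=\sigma Z$ and $\langle S,\Xi\rangle_\infty=-1$, and behaves as $(1/2r,\,-P/r)$ at large $r$. Define

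$$M_{\rm st}(r)=2\pi\langle\sigma Z,\Xi\rangle_r,\qquad J(r)=2\pi\langle\sigma\Xi,\Xi\rangle_r .$$

The first is the Baym–Chandler mass in the form given in Ref. [5]. Equation (13) gives $\langle\sigma Z,\Phi\rangle_r=\frac12{\cal W}[Y,\Phi]=\frac12-P+o(1)$. With Eq. (15), and a constant $J_0$,

$$M_{\rm st}=2\pi P-N-\frac\pi2+o(1),\qquad J=-\pi P^2+J_0+o(1).\tag{37}$$

### Finite Frequency

Let $w$ be the outgoing solution with $X=1$. By Eq. (36), $F=-2\pi\omega+O(\omega^2)$, so $w=p+O(\omega^2)$, where now $p=Z+\omega\Xi$. Since $H_\omega p=S-\omega^2\sigma\Xi$, Eq. (13) gives

$$\frac{\omega^2M}{2\pi}=\tfrac12{\cal W}[p,w]+\omega^2\langle\sigma\Xi,w\rangle_r .\tag{38}$$

Again we take the coefficient of $r^0$. The vector $p$ contains only negative powers of $r$, so only the positive powers in $w$ enter the Wronskian.

Because $v_{\rm s}=0$, the series for $\hat b$ is a multiple of that for $h$. Hence $A=\theta B=O(\omega^2)$ and $b_3=O(\omega^4)$. The term of $a$ linear in $r$ is $O(\omega^3)$, and it multiplies a term $O(\omega)/r$ in $p$. The second component of $p$ begins with $(1-\omega P)/r$, and $B=1-\omega P+O(\omega^2)$. Equations (25) and (27) therefore give

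$${\cal W}[p,w]\big|_{r^0}=B^2(2\theta+\partial\theta)+O(\omega^4)=\omega^2B^2(y-\omega y^2)+O(\omega^4).$$

Both displayed terms vanish at $y=0$. Setting $\ell=\Lambda$ in Eq. (38) leaves only the integral, and proves Eq. (5). Explicitly,

$$M(\omega)=2\pi(\Lambda+P_0)-M_{\rm b}(\omega)-\omega\big[\pi(\Lambda+P_0)^2-J_0\big]+O(\omega^2\Lambda^3).\tag{39}$$

The leading term $\pi\Lambda$ confirms the logarithm and the imaginary part found by AF for a dragged vortex. The next order distinguishes the two senses of rotation. The radiated power is

$$\omega|V|^2\,{\rm Im}\,M=\frac{\pi^2}2|\omega||V|^2\big[1-2\omega({\rm Re}\,\Lambda+P_0)+O(\omega^2\Lambda^2)\big].\tag{40}$$

At low frequency a vortex thus radiates less when driven with its circulation than against it.

### Motion in a Sound Wave

Equations (20) and (36) give $F=2\pi v_{\rm s}/D_{\rm p}-2\pi V+\omega MV$. By Eqs. (32) and (36),

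$$D_{\rm p}=1+\frac{\omega(M+M_{\rm b})}{2\pi}+O(\omega^2\Lambda^2).$$

In vector form this is Eq. (3). It has the structure of the classical force on a body in an accelerating stream [17], with $M$ the added mass and $M_{\rm b}$ the displaced mass.

Suppose the pin is a free particle of mass $M_{\rm e}$, so that $\vec F=M_{\rm e}\dot{\vec V}$. For any polarization and time dependence $e^{-i\omega t}$,

$$\vec V=\vec v_{\rm s}-\frac{i\omega}{2\pi}\,(M_{\rm b}-M_{\rm e})\,\hat z\times\vec v_{\rm s}+O(\omega^2\Lambda^2v_{\rm s}).\tag{41}$$

By Eq. (32), this also holds for a bare vortex, with $M_{\rm e}=0$. The inertial mass has cancelled, and with it the constant $P_0$ responsible for the ambiguity found in Ref. [5].

Equation (1) would give Eq. (41) with $-M$ in place of $M_{\rm b}$. Since both masses begin with $\pi\Lambda$, the terms omitted from the linearized theory reverse the transverse motion, in both its reactive and its dissipative part.

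The equation which AF use to analyze their simulations (section V of Ref. [2]) is printed with a Magnus force opposite in sign to the one which follows from their Lagrangian. As printed, it has the form of Eq. (41), so in the small amplitude, infinite film limit their procedure would measure $M_{\rm b}$. We have not reanalyzed their data.

## VII. Conclusion

The low frequency motion of a vortex in the NLSE involves an inertial mass, which depends on how the vortex is held, and a buoyant mass, which is fixed by the static density profile. Both are static quantities evaluated at the complex radius $R_\omega$. The buoyant mass determines the motion of a free vortex and its dipole phase shifts through third order. The logarithms of every order are generated by Eq. (29).

These results concern the linear response of a singly quantized vortex in an infinite film. The series are asymptotic, and we make no claim about their convergence. For a given pin, $P_0$ and $J_0$ follow from one static radial problem. The only numerical input above is the published constant $1.464$.

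## Appendix A: Far Field Coefficients

Insert $a=T_1b+T_2b'$ in $(L+2f^2)a=\Omega b$, and eliminate higher derivatives of $b$ using $Lb=\Omega a$. The coefficient of $b'$ shows first that $T_2$ has no $1/r$ term. The coefficients of $b$ and $b'$ then give

$$\Omega T_1^2+2f^2T_1-\tfrac12\Delta T_1=\Omega+O(\omega^2r^{-4}+r^{-6}),$$

$$2T_2-T_1'=O(\omega^2r^{-3}+r^{-5}).$$

Write $T_1=\tau+\tau_1r^{-2}+\tau_2r^{-4}+\cdots$ and use $2f^2=2-r^{-2}+\cdots$. Then

$$\omega\tau^2+2\tau=\omega,\qquad\tau_1=\frac{\tau^2+\tau-1}{2(1+\omega\tau)},\qquad\tau_2=-\tfrac34+O(\omega),\qquad T_2=\frac{1+O(\omega)}{2r^3}+\cdots.$$

Thus $\tau=\frac12\omega-\frac18\omega^3+\cdots$ and $\tau_1=-\frac12+\frac14\omega+\cdots$. Integrating $\chi'=\Omega T_2$ gives the form of $\chi$ quoted in section III.

The equation for $\hat b$ is $\Delta\hat b+Q\hat b=0$, with

$$Q=-\frac1{r^2}-\frac{\Delta f}f+2\Omega T_1-\Delta\chi-\chi'^2,\qquad\frac{\Delta f}f=-\frac1{r^4}+\cdots.$$

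Comparing with $Q=k^2-(1+\eta)r^{-2}+\beta r^{-4}+\cdots$, we obtain

$$k^2=2\omega\tau,\qquad\eta=2\tau-2\omega\tau_1=\frac{4\tau-2\tau^2}{1+\tau^2},\qquad\beta=1+2\omega\tau_2-2\tau_1+\omega+O(\omega^2).$$

These give Eq. (18).

To find $G$, use $\partial^2=\epsilon^2$ in Eq. (21). For $n=3$ and $n=1$,

$$b_3=-\tfrac18k^2\big[1+\tfrac18\eta-\tfrac34\partial\big]A,\qquad2\,\partial A=(\eta-\epsilon^2)A-k^2B-\beta b_3,$$

up to terms $O(\omega^4)A+O(\omega^5)B$. The coefficient of $A$ in the $n=-1$ equation gives $g_{21}=\frac12\beta+O(\omega^2)$.

At $\omega=0$ the polynomial $A$ obeys $(\partial^2+2\partial)A=0$, so it is constant. Iterating from there, we find $g_{11}=\omega$, $g_{12}=-\frac12\omega^2$, and $\epsilon^2=\frac12\omega^2$ to leading order. The next iteration gives $g_{11}=\omega-\frac38\omega^2$ and $\epsilon^2=\frac12\omega^2-\frac12\omega^3$. One more gives

$$\big(2+\tfrac3{16}\omega^2\big)\partial A=\big(2\omega-\tfrac34\omega^2-\tfrac9{16}\omega^3\big)A-\big(\omega^2-\tfrac14\omega^4\big)B,$$

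which completes Eq. (24).

## Appendix B: Third Order Phase Shift

Write $x=\omega+x_2\omega^2+x_3\omega^3+\cdots$, with $x_2=m-\frac12$. Equation (23) gives

$$\frac{\partial A}B=\tfrac12\omega^2+(x_2-\tfrac38)\omega^3+\cdots,\qquad\frac{\partial B}B=(x_2-\tfrac18)\omega^2+\cdots.$$

The $\omega^3$ terms of Eq. (31) are, in order,

$$(2x_3-x_2-\tfrac38)+(x_2-\tfrac58)+(x_2-\tfrac18)+\tfrac3{16}=0,$$

so $x_3=\frac{23}{32}-\frac12m$. After division by $B$, the numerator and denominator of Eq. (30) are

$$g_{11}x+g_{12}-\theta_0\frac{\partial B}B=\tfrac12\omega^2+(m-\tfrac78)\omega^3+(\tfrac{55}{64}-\tfrac98m)\omega^4+\cdots,$$

$$x-\theta_0=\omega+(m-\tfrac34)\omega^2+(\tfrac{31}{32}-\tfrac12m)\omega^3+\cdots.$$

Their ratio is Eq. (35).

As a check, Eq. (29) requires $\partial\lambda=\epsilon^2-\lambda^2$. Since $\partial m=\frac12$, both sides equal $\frac14\omega^2-\frac12m\omega^3$ to this order.
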